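\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\dlow}{\underline{\delta}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Arithmetic degrees of random orbits]{Arithmetic degrees of random orbits: Rational maps and Cremona transformations}
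\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the heights in random left and right orbits of rational self-maps of $\PP^N$ by the dynamical degree, under an optimal moment condition. We then prove that the bound is almost surely an equality for the Zariski dense left orbits of any finite set of plane Cremona transformations, and for all left and right orbits of a finite set of Cremona transformations of $\PP^N$ containing enough linear maps. For general sets of rational maps, we show that the random Kawaguchi--Silverman conjecture is false.
\end{abstract}
\maketitle

\section{Introduction}
Fix a set $S$ of dominant rational self-maps of $\PP^N$ over $\Qbar$ and a probability measure $\nu$ giving positive mass to each of them. A sequence $\gamma=(\theta_1,\theta_2,\dots)$, drawn according to the product measure $\bar\nu$, can be composed on the left or on the right:
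\[\gamma_n^-:=\theta_n\circ\dots\circ\theta_1\qquad\text{and}\qquad\gamma_n^+:=\theta_1\circ\dots\circ\theta_n.\]
Our subject is the growth of the Weil height $h$ along the \emph{left and right orbits} $(\gamma_n^\pm(P))_{n\geq0}$ of a point $P\in\PP^N(\Qbar)$. The union of these orbits over all $\gamma$ is the \emph{total orbit} $\Orb_S(P)$.

Hindes \cite[Theorem 1.1]{H2} proved that if $\EE_\nu[\log\deg(\phi)]$ is finite, then $\deg(\gamma_n^-)^{1/n}$ and $\deg(\gamma_n^+)^{1/n}$ converge almost surely to the same constant $\delta_{S,\nu}$, the \emph{dynamical degree}. He also proved the almost sure bound
\begin{equation}\label{eq:hindes}
\limsup_{n\to\infty}h(\gamma_n^\pm(P))^{1/n}\leq\delta_{S,\nu},
\end{equation}
assuming that $S$ is finite and that no composite of its elements has degree one. In \cite{H1} he raises two problems: to allow infinite sets, and to turn \eqref{eq:hindes} into an equality with a true limit. For morphisms both are treated in \cite{H1,H2}, building on \cite{Ka}. Here we treat them for rational maps.

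We start with the upper bound. Let $I_f$ be the indeterminacy locus of a map $f$, let $h(f)$ be the height of the coefficient vector of coprime forms defining $f$, and put $h_+=\max\{h,1\}$.

\begin{theorem}\label{thm:upper}
Suppose that $\EE_\nu[\log\deg(\phi)]$ and $\EE_\nu[\log h_+(\phi)]$ are finite. Then for $\bar\nu$-almost every $\gamma$,
\[\lim_{n\to\infty}\bigg(\sup_{P\notin I_{\gamma_n^\pm}}\frac{h_+(\gamma_n^\pm(P))}{h_+(P)}\bigg)^{1/n}=\delta_{S,\nu}.\]
\end{theorem}

Thus \eqref{eq:hindes} needs neither of its original hypotheses, and it holds uniformly in $P$. The condition on $h(\phi)$ cannot be weakened.

\begin{example}
Let $S$ consist of translations $x+b$ by positive integers, with any distribution for which $\EE_\nu[\log h_+(b)]=\infty$. Then $\delta_{S,\nu}=1$. But $h(\gamma_n^\pm(0))\geq h(\theta_n)$, so the left side of \eqref{eq:hindes} is almost surely infinite at $P=0$, by Borel--Cantelli.
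\end{example}

\begin{remark}
For a single map on any projective variety, the upper bound is due to Matsuzawa \cite{M1} in the smooth case, and Hu and Song \cite{HS} have recently reduced its loss to a polynomial factor. Theorem \ref{thm:upper} comes from an elementary inequality valid for every sequence; see Proposition \ref{prop:path}. For a single map of $\PP^N$, that inequality gives $h(f^n(P))\ll h_+(P)\sum_{k\leq n}\deg(f^k)$.
\end{remark}

Lower bounds are harder. When $S$ is a single map, the Kawaguchi--Silverman conjecture \cite{KS} predicts that $h_+(f^n(P))^{1/n}$ tends to the dynamical degree along every Zariski dense orbit. Matsuzawa \cite{M2} showed that the limit exists for generic orbits, and Matsuzawa and Wang \cite{MW} computed it for such orbits when the first dynamical degree exceeds all the others. Xie \cite{Xie} proved the conjecture for birational maps of surfaces. For random products of plane Cremona transformations the degrees are well understood \cite{DT,MT}, but we know of no corresponding results for heights. To state ours, we need some terminology.

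\begin{definition}
The point $\gamma_n^\pm(P)$ is \emph{defined} if it can be computed one map at a time without meeting an indeterminacy point. An orbit is \emph{defined} if all of its terms are. It is \emph{generic} if, in addition, each proper closed subset of $\PP^N$ contains its $n$th term for only finitely many $n$. When $S$ is a finite set of birational maps, $E_S$ denotes the proper closed set of points at which some $\phi\in S$ is not a local isomorphism.
\end{definition}

\begin{theorem}\label{thm:equality}
Let $S$ be finite, and assume one of the following conditions:
\begin{enumerate}
\item[\textup{(a)}] The linear maps in $S$ generate a Zariski dense subgroup of $\PGL_{N+1}$.
\item[\textup{(b)}] $S$ consists of polynomial maps of $\mathbb A^N$, and the linear parts of the affine maps in $S$ generate a Zariski dense subgroup of $\PGL_N$.
\item[\textup{(c)}] $N=2$, and the push-forwards $\phi_*$ for $\phi\in S$ have no common isotropic nef eigenvector in the Picard--Manin space.
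\end{enumerate}
Then the following statements hold for $\bar\nu$-almost every $\gamma$:
\begin{enumerate}
\item[\textup{(1)}] $\lim h_+(\gamma_n^-(P))^{1/n}=\delta_{S,\nu}$ for every $P$ with generic left orbit.
\item[\textup{(2)}] If the maps in $S$ are birational, then
\[\lim_{n\to\infty}h_+(\gamma_n^-(P))^{1/n}=\delta_{S,\nu}=\lim_{n\to\infty}h_+(\gamma_n^+(P))^{1/n}\]
for every $P$ whose total orbit is Zariski dense and avoids $E_S$.
\end{enumerate}
\end{theorem}

Conditions (a) and (b) place no restriction on the dynamics of the nonlinear maps in $S$. For instance, (b) and (2) give the following.

\begin{corollary}
Let $N\geq2$, and let $S$ be a finite set of polynomial automorphisms of $\mathbb A^N$ containing generators of $\SL_N(\ZZ)$. Then almost surely $h_+(\gamma_n^\pm(P))^{1/n}\to\delta_{S,\nu}$ for all nonzero $P\in\mathbb A^N(\Qbar)$.
\end{corollary}

For birational maps we can also prove that orbits escape from subvarieties. This removes the auxiliary conditions on the orbit, and in the plane it removes all conditions on $S$.

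\begin{theorem}\label{thm:cremona}
Let $S$ be a finite set of birational self-maps of $\PP^N$. Then the following statements hold for $\bar\nu$-almost every $\gamma$:
\begin{enumerate}
\item[\textup{(1)}] If $N=2$, then $\lim h_+(\gamma_n^-(P))^{1/n}=\delta_{S,\nu}$ for every $P$ whose left orbit is defined and Zariski dense.
\item[\textup{(2)}] If $S$ satisfies condition \textup{(a)}, then for every $P\in\PP^N(\Qbar)$ and each sign,
\[h_+(\gamma_n^\pm(P))^{1/n}\longrightarrow\delta_{S,\nu}\]
as $n\to\infty$ through the indices for which $\gamma_n^\pm(P)$ is defined.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (2) is not vacuous. Given a number field $K$ and $\epsilon>0$, every $K$-point outside a proper closed set has a defined left orbit with probability at least $1-\epsilon$; see Proposition \ref{prop:escape}. When $S$ is a single map, statement (1) is Xie's theorem, which we use for virtually cyclic groups.
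\end{remark}

One might hope that statement (1) holds for all sets of rational maps, as this is the direct random analog of the Kawaguchi--Silverman conjecture. It already fails for polynomial maps of the plane.

\begin{theorem}\label{thm:counter}
Let $P=(0,3)\in\mathbb A^2\subset\PP^2$.
\begin{enumerate}
\item[\textup{(1)}] Let $S=\{(x+1,\,xy^2+3),\ (x-1,\,xy^2+3)\}$ with the uniform measure. Then $\delta_{S,\nu}=2$. Almost surely both orbits of $P$ are Zariski dense, while
\[\liminf_{n\to\infty}h_+(\gamma_n^\pm(P))^{1/n}=1\qquad\text{and}\qquad\limsup_{n\to\infty}h_+(\gamma_n^\pm(P))^{1/n}=2.\]
\item[\textup{(2)}] There is an infinite set $S$ of polynomial maps, with a measure $\nu$ as in Theorem \ref{thm:upper}, such that $\delta_{S,\nu}\geq2$, both orbits of $P$ are generic for all $\gamma$, and almost surely $h_+(\gamma_n^\pm(P))^{1/n}\to1$.
\end{enumerate}
\end{theorem}

We do not settle whether the \emph{limsup} equals $\delta_{S,\nu}$ for the Zariski dense orbits of every finite set. That question contains the Kawaguchi--Silverman conjecture for upper arithmetic degrees on $\PP^N$.

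\section{Notation and tools from probability and geometry}\label{sec:tools}
We write $\delta=\delta_{S,\nu}$, and we let $M_S$ be the monoid generated by $S$. By \cite[\S3]{H2},
\begin{equation}\label{eq:inf}
\log\delta=\inf_{m\geq1}\tfrac1m\,\EE[\log\deg(\gamma_m^\pm)].
\end{equation}
For a starting point $x$, we put $x_n=\gamma_n^-(x)$. Two simple facts are used throughout. Since $\PP^N(\Qbar)$ is countable, almost sure statements can be proved one point at a time. Also, $\gamma_n^-$ and $\gamma_n^+$ are identically distributed words for each fixed $n$, so a summable probability bound for one direction gives an almost sure statement for both.

We need three results on random walks.

\begin{theorem}[Azuma--Hoeffding]\label{thm:azuma}
Let $\Delta_1,\Delta_2,\dots$ be adapted to a filtration $(\mathcal F_j)$, with $|\Delta_j|\leq C$ and $\EE[\Delta_j\mid\mathcal F_{j-1}]\geq b$. Then $\Delta_1+\dots+\Delta_n\leq n(b-\epsilon)$ has probability at most $\exp(-n\epsilon^2/8C^2)$.
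\end{theorem}

\begin{theorem}[Furstenberg--Kifer \cite{FK}]\label{thm:FK}
Let $g_1,g_2,\dots$ be i.i.d.\ with finitely many values in $\GL(V)$, where $V\neq0$ is a finite-dimensional real vector space. There is a proper subspace $V'$, invariant under these values, such that for each $v\notin V'$ we almost surely have $\lim\|g_n\cdots g_1v\|^{1/n}=\lim\|g_n\cdots g_1\|^{1/n}$.
\end{theorem}

\begin{theorem}[{Becker--Breuillard \cite[Theorem 1.1]{BB}}]\label{thm:BB}
Let a finite set $F$ generate a Zariski dense subgroup $\Gamma$ of $\PGL_{N+1}$. There is an $\epsilon>0$ such that $\max_{u\in F}\|u\xi-\xi\|\geq\epsilon\|\xi\|$ for every subgroup $\Gamma'\leq\Gamma$ that is not Zariski dense and every $\xi\in\ell^2(\Gamma/\Gamma')$.
\end{theorem}

We also need Siu's inequality \cite[Theorem 2.2.15]{La} and the reverse Khovanskii--Teissier inequality \cite[Theorem 3.5]{JL}. The latter was applied to dynamical degrees by Dang \cite{Da}.

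\begin{theorem}\label{thm:siu}
Let $M,B,A_1,\dots,A_N$ be nef real divisor classes on a smooth projective variety of dimension $N$.
\begin{enumerate}
\item[\textup{(1)}] If $(M^{N-1}B)>0$, then $M-\frac{(M^N)}{N(M^{N-1}B)}B$ is pseudoeffective.
\item[\textup{(2)}] $(B^N)(A_1\cdots A_N)\leq2^N(A_1\cdots A_jB^{N-j})(B^jA_{j+1}\cdots A_N)$ for $0\leq j\leq N$.
\end{enumerate}
\end{theorem}

\section{Rational maps: upper bounds for heights}\label{sec:upper}
We estimate the height of the composite map, adding one map at a time on the inside and cancelling common factors after each step.

\begin{proposition}\label{prop:path}
Let $\phi_1,\dots,\phi_n$ be dominant rational maps, let $f_k=\phi_1\circ\dots\circ\phi_k$ with $f_0$ the identity, and put $\kappa=(N+1)\log2$. Set
\[R=\kappa\deg(f_n)+\sum_{k=1}^n\deg(f_{k-1})\big(h(\phi_k)+N\log(1+\deg\phi_k)+\kappa\big).\]
Then $h(f_n)\leq R$, and $h(f_n(P))\leq\deg(f_n)h(P)+R$ for all $P\notin I_{f_n}$.
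\end{proposition}

\begin{proof}
Let $F=(F_i)$ be a nonzero tuple of forms of degree $d$ in $N+1$ variables over a number field. At a finite place $v$, let $M_v(F)$ be the largest absolute value of a coefficient. At an infinite place, let $\log M_v(F)$ be the mean of $\log\max_i|F_i|_v$ over the unit torus. Let $\mm(F)$ be the sum of the $\log M_v(F)$, with the weights used in the Weil height.

For a single nonzero form $A$ we have $\mm(AF)=\mm(A)+\mm(F)$, using Gauss's lemma at the finite places. Moreover $\mm(A)\geq0$. Indeed, Jensen's formula gives $M_v(A)\geq|a|_v$ for the lexicographically leading coefficient $a$, and the product formula applies. So cancelling a common factor does not increase $\mm$. For a rational map $f$, define $\mm(f)$ using coprime forms.

At an infinite place, the absolute values of the coefficients of $F_i$ have sum at most $e^{\kappa d}M_v(F)$, by Mahler's inequality \cite[\S1.6]{BG}. Hence $\|F(z)\|_v\leq e^{\kappa d}M_v(F)\|z\|_v^d$ in the maximum norm. Substituting a tuple $G$ and averaging gives $M_v(F\circ G)\leq e^{\kappa d}M_v(F)M_v(G)^d$. At finite places both bounds hold without the factor $e^{\kappa d}$. Summing over all places, we obtain
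\begin{align*}
h(f)&\leq\mm(f)+\kappa\deg(f),\\
h(f(P))&\leq\deg(f)h(P)+\mm(f)+\kappa\deg(f),\\
\mm(f\circ g)&\leq\mm(f)+\deg(f)(\mm(g)+\kappa).
\end{align*}
Counting monomials gives $\mm(\phi)\leq h(\phi)+N\log(1+\deg\phi)$, and $\mm(f_0)=0$. Now apply the third inequality to $f_k=f_{k-1}\circ\phi_k$ for each $k$, and the first two to $f_n$.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:upper})]
Fix a direction, and let $D_n$ be the largest degree of a composite, in that direction, of consecutive terms among $\theta_1,\dots,\theta_n$. The moment conditions and Borel--Cantelli show that almost surely
\[\max_{k\leq n}\log\deg(\theta_k)=o(n)\qquad\text{and}\qquad\max_{k\leq n}\log h_+(\theta_k)=o(n).\]
Cut $\gamma$ into blocks of length $m$, and let $X_j\geq0$ be the logarithm of the degree of the $j$th block. An interval consists of whole blocks and at most $2m$ further terms. Therefore $\log D_n\leq\sum_{j\leq n/m}X_j+o(n)$. The strong law of large numbers and \eqref{eq:inf} give $\limsup D_n^{1/n}\leq\delta$. By Proposition \ref{prop:path}, the supremum in the theorem is at most $D_ne^{o(n)}$.

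Conversely, a general line misses $I_f$, and $h(f(P))=\deg(f)h(P)+O(1)$ on such a line. So the supremum is at least $\deg(\gamma_n^\pm)$.
\end{proof}

\section{Rational maps: the slowest growth rate of degrees}\label{sec:slow}
From here through Section \ref{sec:plane}, the set $S$ is finite. In this section we adapt the Furstenberg--Kifer theory to curve classes on all birational models of $\PP^N$ at once.

Let $\mathcal N$ be the direct limit of the spaces $\Pic(Y)\otimes\RR=N^1(Y)_\RR$, over smooth projective $Y$ with a birational morphism to $\PP^N$. It has countable dimension. A dominant map $u$ induces a pull-back $u^*$ on $\mathcal N$. This preserves nef classes and pseudoeffective classes, and it multiplies intersection numbers by the topological degree. Let $H$ be the hyperplane class and put $L_f=f^*H$. Then $L_f$ is nef and big, and $\deg(f)H-L_f$ is effective.

A linear form $c$ on $\mathcal N$ is \emph{positive} if it is nonzero and is nonnegative on pseudoeffective classes. Since $L_f$ is big, we then have $0<c(L_f)\leq\deg(f)c(H)$. The form $u_*c:=c\circ u^*$ is again positive, and $(u_*c)(L_f)=c(L_{f\circ u})$. For each $D\in\mathcal N$, the classes $kH\pm D$ are big for large $k$. Hence the set $\mathcal M$ of positive forms with $c(H)=1$ is compact and metrizable for pointwise convergence.

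\begin{definition}
A positive form $c$ is \emph{$\rho$-slow} if $\limsup c(L_{\gamma_n^-})^{1/n}<\rho$ almost surely. The \emph{lower dynamical degree} $\dlow$ is the infimum of those $\rho$ for which a $\rho$-slow form exists.
\end{definition}

Clearly $\dlow\leq\delta$, and sums of $\rho$-slow forms are $\rho$-slow. If $c$ is $\rho$-slow, then so is $u_*c$ for every $u\in M_S$, because $\gamma$ begins with a word representing $u$ with positive probability.

\begin{lemma}\label{lem:drift}
If $0<\rho<\dlow$, then there is an $m\geq1$ such that $\EE[\log c(L_{\gamma_m^-})]>m\log\rho$ for all $c\in\mathcal M$.
\end{lemma}

\begin{proof}
We argue as in \cite{FK}. The continuous maps $c\mapsto\phi_*c/c(L_\phi)$ define a Markov chain $c=c_0,c_1,\dots$ on $\mathcal M$, and
\[\log c(L_{\gamma_m^-})=\sum_{k<m}\log c_k(L_{\theta_{k+1}}).\]
Suppose that for every $m$ the inequality fails at some starting form. Average the laws of the corresponding $c_0,\dots,c_{m-1}$ and take a weak limit. This gives a stationary measure $\eta$ with $\int\sum_\phi\nu(\phi)\log c(L_\phi)\,d\eta(c)\leq\log\rho$. We may take $\eta$ to be ergodic, and then $\bar\nu\times\eta$ is ergodic for the skew product \cite[Chapter 2]{BQ}. Birkhoff's theorem gives a $c$ with $\lim c(L_{\gamma_n^-})^{1/n}\leq\rho$ almost surely. Thus $\dlow\leq\rho$, a contradiction.
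\end{proof}

To compare $\dlow$ with $\delta$, we use the higher degrees $\deg_j(f)=(L_f^jH^{N-j})$. Theorem \ref{thm:siu}(2) with $B=L_g$ gives
\begin{align}
\deg_j(f\circ g)&\leq2^N\deg_j(f)\deg_j(g),\label{eq:sub}\\
(L_{f\circ g}^jL_gH^{N-1-j})&\leq2^N\deg_j(f)\deg_{j+1}(g)\qquad(j<N).\label{eq:mixed}
\end{align}
By \eqref{eq:sub} and Kingman's theorem, $\deg_j(\gamma_n^-)^{1/n}$ converges almost surely to a constant $\lambda_j$. Put $\mu_j=\lambda_j/\lambda_{j-1}$. The Khovanskii--Teissier inequalities give $\delta=\mu_1\geq\dots\geq\mu_N$. Theorem \ref{thm:siu}(1) with $M=L_{\gamma_n^-}$ and $B=H$ shows that $\dlow\geq\mu_N$.

The next lemma is a random version of Xie's recursive inequality \cite{Xie}.

\begin{lemma}\label{lem:recursive}
Suppose that $\delta=\mu_r>\mu_{r+1}=:\mu$ for some $1\leq r<N$. For almost every $\gamma$ there is a sequence $\epsilon_n\to0$ such that, for all $n\geq1$ and all positive forms $c$,
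\[c(L_{\gamma_{2n}^-})+(\delta\mu)^nc(H)\geq\delta^ne^{-\epsilon_nn}\,c(L_{\gamma_n^-}).\]
\end{lemma}

\begin{proof}
Write $\gamma_{2n}^-=f\circ\gamma_n^-$. By \eqref{eq:sub} and Theorem \ref{thm:azuma}, applied to blocks of a large fixed length, the event $\deg_j(f)>(\lambda_j+\epsilon)^n$ has exponentially small probability. Hence almost surely $\deg_j(f)\leq\lambda_j^ne^{o(n)}$. Put $t=(\mu_r\mu_{r+1})^n$ and $M=L_{\gamma_{2n}^-}+tH$. Expanding and using \eqref{eq:mixed}, we find
\[(M^N)\geq t^{N-r}\lambda_r^{2n}e^{o(n)},\qquad(M^{N-1}L_{\gamma_n^-})\leq e^{o(n)}\max_{0\leq j<N}t^{N-1-j}(\lambda_j\lambda_{j+1})^n.\]
The ratio of the $j$th term in the maximum to the previous term is $(\mu_j\mu_{j+1})^n/t$. So the maximum is attained at $j=r-1$, where it equals $t^{N-r}(\lambda_{r-1}\lambda_r)^n$. By Theorem \ref{thm:siu}(1), the class $M-\mu_r^ne^{o(n)}L_{\gamma_n^-}$ is pseudoeffective. Now apply $c$.
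\end{proof}

\begin{proposition}\label{prop:noslow}
Each of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} in Theorem \ref{thm:equality} implies that $\dlow=\delta$.
\end{proposition}

\begin{proof}
Suppose that $\dlow<\delta$. Then $\mu_N<\delta$, so Lemma \ref{lem:recursive} applies. Choose $\rho$ with $\max\{\mu,\dlow\}<\rho<\delta$, and choose a $\rho$-slow $c\in\mathcal M$.

We first show that slowness is uniform over the orbit of $c$. Since $M_S$ is countable, we may fix one $\gamma$ such that Lemma \ref{lem:recursive} holds, $\deg(\gamma_n^-)^{1/n}\to\delta$, and $\limsup(u_*c)(L_{\gamma_n^-})^{1/n}<\rho$ for all $u\in M_S$. Choose $n_0$ so that $\delta^ne^{-\epsilon_nn}-(\delta\mu/\rho)^n\geq\rho^n$ for $n\geq n_0$. For such $n$ and any positive form $c'$, the lemma shows that
\[c'(L_{\gamma_n^-})\geq\rho^nc'(H)\quad\Longrightarrow\quad c'(L_{\gamma_{2n}^-})\geq\rho^nc'(L_{\gamma_n^-})\geq\rho^{2n}c'(H).\]
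Repeated doubling would then give $\limsup c'(L_{\gamma_n^-})^{1/n}\geq\rho$. Therefore
\begin{equation}\label{eq:uniform}
c(L_{\gamma_n^-\circ u})<\rho^nc(L_u)\qquad\text{for all $u\in M_S$ and all $n\geq n_0$.}
\end{equation}

Assume (a) or (b). Let $f=\gamma_n^-$ and $d=\deg(f)$. We claim that there are a hypersurface $D$ in the linear system defining $f$, and maps $u_1,\dots,u_N\in M_S\cap\PGL_{N+1}$, such that $\bigcap_iu_i^{-1}(D)$ is finite and misses every $u_j^{-1}(I_f)$. Recall that the Zariski closure of a submonoid of an algebraic group is a subgroup. In case (a), the $u_i$ may thus be chosen general, and the claim follows from Kleiman's transversality theorem because $I_f$ has codimension at least two. In case (b), let $D$ be cut out by a coordinate of $f$ of degree $d$. If the $u_i$ have general linear parts, then the $u_i^{-1}(D)$ have no common point on the hyperplane at infinity. That hyperplane contains $I_f$, so the claim follows.

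By B\'ezout's theorem, $(L_{f\circ u_1}\cdots L_{f\circ u_N})=d^N$. Hence $M=\sum_iL_{f\circ u_i}$ satisfies $(M^N)\geq d^N$ and $(M^{N-1}H)\leq(Nd)^{N-1}$. So $M-N^{-N}dH$ is pseudoeffective by Theorem \ref{thm:siu}(1). As $L_{u_i}=H$, the bound \eqref{eq:uniform} gives $N^{-N}\deg(\gamma_n^-)\leq c(M)<N\rho^n$ for all $n\geq n_0$. This contradicts $\rho<\delta$.

Finally, let $N=2$. A positive form $c'$ is represented on each model $Y$ by a nef class $c'_Y$. It is thus a nef class in the Picard--Manin space, with $(c')^2=\inf_Y(c'_Y)^2\geq0$, and $u_*$ is the usual push-forward \cite{BFJ}. Apply Theorem \ref{thm:siu}(1) to $c'_Y$ and $H$ on a model resolving $f$, and intersect with $L_f$. This gives
\[c'(L_f)\geq\frac{(c')^2}{2c'(H)}\deg(f).\]
So every $\rho$-slow form is isotropic. In particular $c$, $\phi_*c$ and $c+\phi_*c$ are isotropic for each $\phi\in S$. By the Hodge index theorem, $\phi_*c$ is proportional to $c$. Hence (c) fails.
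\end{proof}

\section{Rational maps: lower bounds for heights}\label{sec:lower}
We now pass from degrees to heights. The link is that ratios of heights along a generic sequence of points accumulate at positive forms. Let $K$ be a number field over which $S$ and the initial point are defined.

\begin{lemma}\label{lem:transfer}
Let $0<\rho<\dlow$. There are an integer $m\geq1$, constants $C,a>0$, and a proper closed set $Z\subset\PP^N$ such that the following hold for all $x\in\PP^N(K)\smallsetminus Z$:
\begin{enumerate}
\item[\textup{(1)}] Every word $w$ of length at most $m$ is defined at $x$, and $|\log h_+(w(x))-\log h_+(x)|\leq C$.
\item[\textup{(2)}] $\EE[\log h_+(x_m)]\geq\log h_+(x)+m\log\rho$.
\item[\textup{(3)}] $\bar\nu\big(x_0,\dots,x_{n-1}\notin Z\text{ and }h_+(x_n)<\rho^nh_+(x)\big)\leq Ce^{-an}$ for all $n\geq1$.
\end{enumerate}
These statements remain true when $Z$ is enlarged.
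\end{lemma}

\begin{proof}
Choose $\rho<\rho_1<\dlow$, and let $m$ be given by Lemma \ref{lem:drift} for $\rho_1$. By compactness, there is a $C$ with $|\log c(L_w)|<C$ for all $c\in\mathcal M$ and all words $w$ of length at most $m$. Let $Z_1\subset Z_2\subset\cdots$ be proper closed sets such that every proper closed set lies in one of them, and such that all these words are defined off $Z_1$.

Suppose that for each $i$ some $y_i\in\PP^N(K)\smallsetminus Z_i$ violates (1), or violates (2) with $\rho_1$ in place of $\rho$. Then $h(y_i)\to\infty$ by Northcott's theorem. For each model $Y$, the point $y_i$ lifts uniquely to $Y$ when $i$ is large. Fix a nonprincipal ultrafilter, and take limits along it to define
\[c(D)=\lim h_D(y_i)/h(y_i)\qquad\text{for }D\in\Pic(Y).\]
The height attached to an effective divisor is bounded below off its support, and the $y_i$ eventually avoid that support. Applied to multiples of $kH\pm D$, this shows that the limit is finite. It also shows that $c$ is nonnegative on effective classes. By additivity and functoriality of heights, $c$ extends to an element of $\mathcal M$, and $c(L_w)=\lim h_+(w(y_i))/h_+(y_i)$. This contradicts the choice of $C$ or of $m$. So (1) and (2) hold, with $\rho_1$, for some $Z=Z_i$.

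For (3), put $\Delta_{j+1}=\log h_+(x_{(j+1)m})-\log h_+(x_{jm})$ if $x_{jm}$ is defined and lies off $Z$. Otherwise put $\Delta_{j+1}=m\log\rho_1$. These variables are bounded and have conditional mean at least $m\log\rho_1$. On the event in (3), statement (1) gives $\sum_{j\leq n/m}\Delta_j\leq n\log\rho+C$. Now apply Theorem \ref{thm:azuma} and enlarge $C$.
\end{proof}

The next lemma shows that a dense total orbit spends little time in $Z$. For a single map, density statements of this kind appear in \cite{BGT,Gi}, and the use of invariant measures on the underlying scheme follows \cite{Gi}.

\begin{lemma}\label{lem:rare}
Let $S$ consist of birational maps, and suppose that $\Omega=\Orb_S(P)$ is Zariski dense and avoids $E_S$. Then for every proper closed set $Z$,
\[\lim_{n\to\infty}\ \sup_{x\in\Omega}\ \frac1n\sum_{j<n}\bar\nu(x_j\in Z)=0.\]
\end{lemma}

\begin{proof}
Give the scheme $\PP^N_{\Qbar}$ its constructible topology. It is countable, compact and metrizable, and Zariski closed sets are both open and closed. The closure $\overline\Omega$ in this topology avoids $E_S$. Each $\phi\in S$ is an open immersion off $E_S$, so it maps $\overline\Omega$ continuously and injectively to itself.

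If the lemma fails, a weak limit of averaged laws is a stationary probability measure $\pi$ on $\overline\Omega$ with $\pi(Z)>0$. Among the points other than the generic point of $\PP^N$, let $A$ be the set of those of largest mass. It is finite and nonempty. We have $\pi(y)=\sum_\phi\nu(\phi)\pi(\phi^{-1}(y))$, and each $\phi^{-1}(y)$ has at most one element. Hence every $y\in A$ has a preimage in $A$ under every $\phi$. Thus every $\phi$ permutes $A$.

Let $W\neq\PP^N$ be the Zariski closure of $A$. For $x\notin E_S$, it follows that $x\in W$ if and only if $\phi(x)\in W$. Now $W$ is a neighborhood of a point of $\overline\Omega$, so it meets $\Omega$. It therefore contains $P$, and hence all of $\Omega$. This contradicts density.
\end{proof}

\begin{proposition}\label{prop:lower}
For every finite set $S$, almost surely $\liminf h_+(\gamma_n^-(P))^{1/n}\geq\dlow$ for all $P$ with generic left orbit. Under the hypotheses of Lemma \ref{lem:rare}, almost surely $\liminf h_+(\gamma_n^\pm(P))^{1/n}\geq\dlow$.
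\end{proposition}

\begin{proof}
Fix $0<\rho<\dlow$, and take $m$ and $Z$ from Lemma \ref{lem:transfer}. Apply part (3) of that lemma and Borel--Cantelli to each starting time and each starting point in $\PP^N(K)$. Almost surely, every left orbit that eventually avoids $Z$ has $\liminf h_+(x_n)^{1/n}\geq\rho$. Letting $\rho$ increase to $\dlow$ proves the first statement.

For the second, note that $\phi^{-1}$ is regular at $\phi(x)$ for $x\in\Omega$. So $|\log h_+(\phi(x))-\log h_+(x)|$ is bounded on $\Omega$. By Lemma \ref{lem:transfer}(2), there is a constant $C'$ with
\[\EE[\log h_+(x_{km})]-\log h_+(x)\geq km\log\rho-C'\sum_{j<km}\bar\nu(x_j\in Z)\]
for all $x\in\Omega$ and $k\geq1$. Given $\epsilon>0$, Lemma \ref{lem:rare} provides a $k$ for which the right side is at least $km(\log\rho-\epsilon)$ for all $x\in\Omega$. Apply Theorem \ref{thm:azuma} to blocks of length $km$. It shows that $\log h_+(\gamma_n^-(P))<n(\log\rho-2\epsilon)$ has exponentially small probability. The same bound holds for $\gamma_n^+$, and Borel--Cantelli completes the proof.
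\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:equality})]
The upper bounds follow from Theorem \ref{thm:upper}. The lower bounds follow from Propositions \ref{prop:noslow} and \ref{prop:lower}.
\end{proof}

\section{Cremona transformations: escape from subvarieties}\label{sec:escape}
In this section and the next, the maps in $S$ are birational. One visit to a contracted hypersurface can undo all earlier growth of the height, so we must show that such visits stop. For a closed set $Z\supset E_S$, let $\tau$ be the first $n\geq0$ with $x_n\in Z$, and put $\tau=\infty$ if there is none.

In the plane, the reason for escape is that heights cannot grow quickly on the way to a fixed curve. Compare the treatment of base curves in \cite{Xie}.

\begin{lemma}\label{lem:curve}
Let $N=2$, and let $Z$ be a curve. There is an $A>1$ with the following property. If $g$ is a composite of $m\geq1$ maps in $S$, if $g$ is a local isomorphism at $y$, and if $g(y)\in Z$, then $h_+(g(y))\leq A\,h_+(y)+A^m$.
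\end{lemma}

\begin{proof}
We may assume that $Z$ is irreducible. Write $g^{-1}=[G_0:G_1:G_2]$ with coprime forms. By Proposition \ref{prop:path}, both $\deg(g^{-1})$ and $h(g^{-1})$ are at most $A_1^m$, where $A_1$ depends only on $S$. Since $g^{-1}$ is a local isomorphism at $g(y)$, it does not contract $Z$ to $y=[y_0:y_1:y_2]$. Hence some form $G=y_jG_i-y_iG_j$ does not vanish identically on $Z$. It does vanish at $g(y)$. The arithmetic B\'ezout theorem \cite{BGS} bounds the height of each point of the finite set $Z\cap\{G=0\}$ by $C_Z(h(G)+\deg G)$. Finally, $h(G)\leq h(y)+h(g^{-1})+\log2$.
\end{proof}

\begin{proposition}\label{prop:escape}
Suppose that condition \textup{(a)} holds, or that $N=2$ and $\dlow>1$. Then every proper closed set lies in a proper closed set $Z\supset E_S$ for which there are $C,a>0$ with
\begin{equation}\label{eq:escape}
\bar\nu(\tau=n)\leq Ce^{-an}\qquad\text{for all $n\geq0$ and all $x\in\PP^N(K)$.}
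\end{equation}
Consequently, for each $\epsilon>0$ there is a proper closed set $Z'$ such that $\bar\nu(\tau=\infty)\geq1-\epsilon$ for all $x\in\PP^N(K)\smallsetminus Z'$.
\end{proposition}

\begin{proof}
The last assertion follows from \eqref{eq:escape}, because the points that can reach $Z$ within a given number of steps lie in a proper closed set.

Suppose that $N=2$ and $1<\rho<\dlow$. Let $Z$ be a curve containing the given set, $E_S$, and the set from Lemma \ref{lem:transfer}. Take $A$ from Lemma \ref{lem:curve}. Put $m=\lfloor sn\rfloor$, where $s>0$ is so small that $A^s\leq\rho^{1-s}$. By Lemma \ref{lem:transfer}(3), outside an event of exponentially small probability, $\tau=n$ implies
\[h_+(x_{n-m})\geq\rho^{n-m}\geq A^m\qquad\text{and}\qquad h_+(x_n)\geq\rho^mh_+(x_{n-m}).\]
Lemma \ref{lem:curve} then gives $\rho^m\leq A+1$, which is false for large $n$. This proves \eqref{eq:escape}.

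Now assume (a). Let $\mathcal V$ be the set of nonempty irreducible proper subvarieties of $\PP^N$, and let $(e_V)$ be the standard basis of $\ell^2(\mathcal V)$. For $\phi\in S$, put $T_\phi e_V=e_{\phi(V)}$ if $V\not\subset E_S$, where $\phi(V)$ is the strict transform, and put $T_\phi e_V=0$ otherwise. Each $T_\phi$ is a partial isometry. We claim that $T=\sum_\phi\nu(\phi)T_\phi$ has spectral radius less than one.

If not, $T$ has an approximate eigenvalue of modulus one. So there are unit vectors $\xi_i$ with $|\langle T_\phi\xi_i,\xi_i\rangle|\to1$ for every $\phi\in S$. For linear $\phi$, the matrix of $T_\phi$ is dominated by that of the permutation action of $\phi$ on $\mathcal V$. Hence the vectors $|\xi_i|$ are almost invariant under the linear maps in $S$. But no element of $\mathcal V$ has Zariski dense stabilizer. Applying Theorem \ref{thm:BB} on each orbit and summing gives $\sum_{\phi\text{ linear}}\|\phi\xi-\xi\|^2\geq\epsilon^2\|\xi\|^2$ on $\ell^2(\mathcal V)$. This proves the claim, so $\|T^n\|$ decays exponentially.

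For $V\in\mathcal V$, put
\[p_n(V)=\sup_x\bar\nu(x_0,\dots,x_{n-1}\notin E_S\text{ and }x_n\in V).\]
We show by induction on $k$ that $p_n(V)\leq C_k\deg(V)e^{-a_kn}$ whenever $\dim V\leq k$; compare \cite[Theorem 1.3]{BB} for linear groups. If $V$ is a point, then $p_n(V)\leq\|T^n\|$.

Let $\dim V=k\geq1$ and $m\leq n$. A word $w$ of length $m$ is an open immersion on the set $U_w$ of points whose first $m$ positions under $w$ avoid $E_S$. Let $V_w$ be the closure of $U_w\cap w^{-1}(V)$. It is empty or irreducible of dimension $k$, and $\deg V_w\leq D^{km}\deg V$, where $D=\max_\phi\deg(\phi^{-1})$. For each $V'\in\mathcal V$, the probability that $V_w=V'$ is $\langle T^me_{V'},e_V\rangle\leq\|T^m\|$.

Let $w,w'$ be random words of length $m$, independent of each other and of the first $n-m$ steps. By Cauchy--Schwarz, the square of the probability defining $p_n(V)$ is at most the probability that
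\[x_0,\dots,x_{n-m-1}\notin E_S\qquad\text{and}\qquad x_{n-m}\in V_w\cap V_{w'}.\]
The case $V_w=V_{w'}\neq\varnothing$ has probability at most $\|T^m\|$. Otherwise, the components of $V_w\cap V_{w'}$ have dimension less than $k$, and their total degree is at most $D^{2km}\deg(V)^2$ by B\'ezout. Thus
\[p_n(V)^2\leq\|T^m\|+C_{k-1}D^{2km}\deg(V)^2e^{-a_{k-1}(n-m)}.\]
Taking $m=\lfloor sn\rfloor$ with $s>0$ small completes the induction. Summing over the components of any proper closed $Z\supset E_S$ gives \eqref{eq:escape}.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:cremona}, part (2))]
By Theorem \ref{thm:upper}, we need only prove the lower bound, and we may assume that $\delta>1$. We have $\dlow=\delta$ by Proposition \ref{prop:noslow}. Fix $1<\rho<\delta$. Take $Z$ and $Z'$ from Proposition \ref{prop:escape}, with $\epsilon=1/2$ and with $Z$ containing the set from Lemma \ref{lem:transfer}.

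As $u$ ranges over words in the linear maps of $S$, the closed sets $u^{-1}(Z')$ have empty intersection. Finitely many of them already do. Hence there are $k\geq1$ and $p>0$ such that, from any $K$-point, the orbit avoids $Z$ at all times $n\geq k$ with probability at least $p$.

Start at $x=P$ and put $\sigma_0=\tau$. Let $\sigma_{i+1}$ be the first $n\geq\sigma_i+k$ for which $x_n$ is defined and lies in $Z$, or $\infty$ if there is none. Given the past up to a finite $\sigma_i$, the time $\sigma_{i+1}$ is finite with probability at most $1-p$, and it equals $\sigma_i+k+n$ with probability at most $Ce^{-an}$. So for a small fixed $s>0$, the conditional expectation of $e^{s(\sigma_{i+1}-\sigma_i)}\mathbf 1_{\sigma_{i+1}<\infty}$ is at most $1-p/2$. Therefore
\[\sum_i\EE\big[e^{s\sigma_i}\mathbf 1_{\sigma_i<\infty}\big]<\infty.\]
Each visit to $Z$ occurs fewer than $k$ steps after some $\sigma_i$. So the probability of a visit at or after time $n$ is $O(e^{-sn})$.

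Now fix $0<t<1$ and apply Lemma \ref{lem:transfer}(3) from time $\lceil tn\rceil$. The event that $\gamma_n^-(P)$ is defined and $h_+(\gamma_n^-(P))<\rho^{\,n-\lceil tn\rceil}$ has exponentially small probability. The same holds for $\gamma_n^+$. Apply Borel--Cantelli, and then let $t\to0$ and $\rho\to\delta$.
\end{proof}

\section{Cremona transformations: dense orbits in the plane}\label{sec:plane}
The plane Cremona group acts by isometries on the hyperbolic space inside the Picard--Manin space. An element $f$ is loxodromic exactly when $\lambda(f):=\lim\deg(f^k)^{1/k}$ exceeds one. We use four known facts.
\begin{enumerate}
\item[(F1)] Two loxodromic elements with a common boundary fixed point have the same axis \cite[\S7]{Ur}.
\item[(F2)] A subgroup that contains a loxodromic element, and has an infinite normal subgroup fixing a point of the hyperbolic space, is conjugate over $\mathbb C$ into $\mathbb G_m^2\rtimes\GL_2(\ZZ)$ \cite[Theorem 4]{DP}.
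\item[(F3)] The numbers $\lambda(f)$ do not accumulate at $1$ \cite{BC}.
\item[(F4)] If the forward $f$-orbit of $y\in\PP^2(\Qbar)$ is defined and Zariski dense, then $h_+(f^k(y))^{1/k}\to\lambda(f)$ \cite[Theorem 1.17]{Xie}.
\end{enumerate}

\begin{proof}[(Proof of Theorem \ref{thm:cremona}, part (1))]
By Theorem \ref{thm:upper}, we may assume that $\delta>1$. Fix $x=P$.

Suppose first that $\dlow=\delta$. Take $Z$ and $Z'$ from Proposition \ref{prop:escape}, with $\epsilon=1/2$. A dense orbit lies off $Z'$ infinitely often. At each such time, the conditional probability that the orbit meets $Z$ only finitely often is at least $1/2$. By L\'evy's zero-one law, a dense orbit almost surely meets $Z$ only finitely often. Since $Z$ can contain any of the countably many proper closed sets, a dense orbit is almost surely generic. Proposition \ref{prop:lower} now gives the result.

Suppose from now on that $\dlow<\delta$, and let $\Gamma$ be the group generated by $S$. By Proposition \ref{prop:noslow}, there are a nonzero isotropic nef class $c$ and a character $\chi:\Gamma\to\RR_{>0}$ with $g_*c=\chi(g)c$. Since $\lambda_2=1$, Lemma \ref{lem:recursive} applies with $\delta\mu=1$. If $\chi$ were trivial, it would give $2\geq\delta^ne^{-\epsilon_nn}$, which is false. So some $f$ has $\chi(f)>1$, and $f$ is loxodromic because $\deg(f^k)\geq\chi(f)^k$.

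Applying (F1) to the conjugates of $f$ shows that $\Gamma$ preserves the axis of $f$, which has $c$ as an endpoint. Hence $\ker\chi$ fixes this axis pointwise, and $\lambda(g)=\max\{\chi(g),\chi(g)^{-1}\}$ on $\Gamma$. By (F3), the group $\chi(\Gamma)$ is infinite cyclic. There are two cases.

\smallskip
\emph{Case 1: $\ker\chi$ is finite.} Let $\ell:\Gamma\to\ZZ$ be a surjection with this kernel. If $\EE_\nu[\ell]=0$, then $\ell(\gamma_n^-)=o(n)$ and $\delta=1$. So we may assume that $\EE_\nu[\ell]>0$. The center of $\Gamma$ has finite index, so we can replace $f$ by a central element of $M_S$ with $\ell(f)>0$. The monoid $M_S$ surjects onto the finite group $\Gamma/\langle f\rangle$. Let $F\subset M_S$ be a set of coset representatives. It follows that $M_S$ contains every $g$ with $\ell(g)$ large.

Almost surely $\ell(\gamma_n^-)\to\infty$, with bounded steps. Hence there is an $R$ such that, for $u\in F$ and large $k$, we can write $f^k\circ u=w\circ\gamma_n^-$ with $w$ a word of length at most $R$, where $n\to\infty$ with $k$. On the event that the left orbit is defined, the conditional Borel--Cantelli lemma shows that almost surely each fixed word is defined at $x_n$ for all large $n$. Apply this to the words $w$, and to the same words followed by a word for $f$. For large $k$, we find that $f^k\circ u$ is regular at $P$ and that $f$ is regular at $y_{u,k}:=(f^k\circ u)(P)$.

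Thus each sequence $(y_{u,k})_k$ is eventually a defined $f$-orbit, and $x_n=y_{u,k}$ when $\gamma_n^-=f^k\circ u$. If the left orbit is dense, then one of these $f$-orbits is dense. Then all of them are, since $u'\circ u^{-1}$ sends $y_{u,k}$ to $y_{u',k}$ wherever it is regular. By (F4), both $h_+(y_{u,k})^{1/k}$ and $\deg(f^k\circ u)^{1/k}$ tend to $\lambda(f)$. As $k=O(n)$, we obtain $\log h_+(x_n)=\log\deg(\gamma_n^-)+o(n)$, as required.

\smallskip
\emph{Case 2: $\ker\chi$ is infinite.} By (F2), a birational map $\psi$ conjugates each $g\in\Gamma$ to an automorphism $z\mapsto t_gz^{A_g}$ of $\mathbb G_m^2$. Since $S$ is finite, we may specialize $\psi$ and the $t_g$ to $\Qbar$. Note that $\deg(g)\asymp\|A_g\|$. Let $U$ be a dense open set on which $\psi$ is an open immersion into $\mathbb G_m^2$. A dense orbit meets $U$, so by the Markov property and countability we may assume that $P\in U$. We may also assume that its left orbit is defined and dense with positive probability.

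Let $(z_n)$ be the left orbit of $z_0=\psi(P)$ in the torus. Whenever $x_n$ is defined, the conjugacy relation shows that $\psi^{-1}$ is regular at $z_n$, with value $x_n$. In particular, the total orbit of $z_0$ is dense.

Let $\Lambda\subset\Qbar^\times$ be generated by the coordinates of $z_0$ and of the $t_\phi$ for $\phi\in S$. The height extends to a norm on $W=\Lambda\otimes\RR$. Let $g$ act on $(W\otimes\RR^2)\oplus\RR$ by $(w,s)\mapsto(A_gw+st_g,s)$, and put $v=(z_0,1)$. Then $h_+(z_n)\asymp\|\gamma_n^-v\|$. Let $V$ be the span of $M_Sv$, and let $V_1=V\cap(W\otimes\RR^2)$, which contains every $gv-v$ for $g\in M_S$.

The smallest subspace $\Pi\subset\RR^2$ with $V_1\subset W\otimes\Pi$ is rational. If it were proper, a nontrivial character of the torus would take finitely many values on the total orbit of $z_0$. So $\Pi=\RR^2$, and therefore $\|g|_V\|\gg\|A_g\|\gg\deg(g)$. The vector $v$ lies in no proper invariant subspace of $V$. Theorems \ref{thm:FK} and \ref{thm:upper} now give $h_+(z_n)^{1/n}\to\delta$ almost surely.

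Finally, apply Lemma \ref{lem:curve} to the conjugated maps, with a curve containing the complement of $\psi(U)$. Take $m=\lfloor sn\rfloor$, where $0<s<1$ and $A^s<\delta$. The inequality $h_+(z_n)\leq Ah_+(z_{n-m})+A^m$ fails for large $n$, so $z_n\in\psi(U)$ for large $n$. There $h_+(x_n)\asymp h_+(z_n)$, and the proof is complete.
\end{proof}

\section{Dense orbits with slow height growth}\label{sec:counter}
In both examples, the first coordinate determines when the second is reset to a small value.

\begin{proof}[(Proof of Theorem \ref{thm:counter})]
For statement (1), every word of length $n$ has degree $2^{n+1}-1$. So $\delta=2$, and both limsups are at most $2$ by Theorem \ref{thm:upper}. All points of $\Orb_S(P)$ are integral, with $|y|\geq3$. A step from a point with $x=0$ resets $y$ to $3$. Any other step replaces $y$ by $y'$ with $|y'|\geq y^2-3\geq\frac23y^2$. Hence
\begin{equation}\label{eq:growth}
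|y|\geq2^{2^k}\qquad\text{after $k$ consecutive steps without a reset.}
\end{equation}
Let $s_n$ be the sum of the translations $\pm1$ in $\theta_1,\dots,\theta_n$. This is a simple random walk, so it is recurrent.

The first coordinate of $\gamma_n^-(P)$ is $s_n$, and $\gamma_n^-(P)=(\pm1,3)$ whenever $s_{n-1}=0$. So the left liminf is $1$. For fixed $0<\epsilon<1$, the arcsine law bounds from below the probability that the walk has no zero in $[\epsilon n,n]$. This event therefore occurs for infinitely many $n$ with positive probability, and hence almost surely by the Hewitt--Savage law. By \eqref{eq:growth}, the left limsup is at least $2^{1-\epsilon}$ for every $\epsilon$.

Almost surely every finite word occurs immediately after some zero of the walk. So the left orbit equals the total orbit. For each $b\geq1$, there are arbitrarily long words whose partial sums are positive and end at $b$. By \eqref{eq:growth}, they give infinitely many points on the line $x=b$. Thus the left orbit is dense.

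In computing $\gamma_n^+(P)$, the map $\theta_k$ is applied at a point with $x=s_n-s_k$. So $\gamma_n^+(P)=(\pm1,3)$ whenever $s_n=s_1$, and the right liminf is $1$. If $n$ is the first time that the walk reaches $b\geq1$, then the last $n-1$ maps applied cause no reset. Then $\gamma_n^+(P)=(b,y)$ with $|y|\geq2^{2^{n-1}}\geq2^{2^{b-1}}$. So the right limsup is $2$. These points are Zariski dense, because $|y|$ grows faster than every power of $b$.

For statement (2), let $S$ consist of the maps
\[\phi_j(x,y)=\big(x+1,\ x(x-1)\cdots(x-j)\,y^2+3^j\big)\qquad(j\geq1),\]
and let $\nu(\{\phi_j:j\geq t\})=t^{-1/2}$ for integers $t\geq1$. The degree and height of $\phi_j$ are polynomially bounded in $j$, so both moment conditions hold. Every word of length $n$ has degree $2^n$ in $y$, so $\delta\geq2$.

At a point $(k,y)$ with integers $k\geq0$ and $y\geq3$, the map $\phi_j$ resets $y$ to $3^j$ if $j\geq k$, and otherwise at least squares it. By induction, $\gamma_n^\pm(P)=(n,y)$ with $y\geq\max\{3,3^{n-1}\}$. So both orbits are generic.

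Outside an event of probability $O(n^{-2})$, all $n$ maps in $\gamma_n^\pm$ have $j\leq n^6$, and one of the last $\lceil n^{2/3}\rceil$ maps applied has $j\geq n$. That map resets $\log y$ to $O(n^6)$. Each later map at most doubles $\log y$ and adds $O(n^7)$. By Borel--Cantelli, almost surely $h(\gamma_n^\pm(P))\ll n^72^{n^{2/3}}$. Hence $h_+(\gamma_n^\pm(P))^{1/n}\to1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} O. Becker and E. Breuillard, \emph{Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, arXiv:2512.15364.
\bibitem{BGT} J. Bell, D. Ghioca, and T. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015).
\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.
\bibitem{BC} J. Blanc and S. Cantat, \emph{Dynamical degrees of birational transformations of projective surfaces}, J. Amer. Math. Soc. 29 (2016).
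\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.
\bibitem{BGS} J.-B. Bost, H. Gillet, and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994).
\bibitem{BFJ} S. Boucksom, C. Favre, and M. Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. 141 (2008).
\bibitem{Da} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. London Math. Soc. 121 (2020).
\bibitem{DT} N.-B. Dang and G. Tiozzo, \emph{A central limit theorem for the degree of a random product of Cremona transformations}, arXiv:2003.12807.
\bibitem{DP} T. Delzant and P. Py, \emph{K\"ahler groups, real hyperbolic spaces and the Cremona group}, with an appendix by S. Cantat, Compos. Math. 148 (2012); arXiv:1012.1585.
\bibitem{FK} H. Furstenberg and Y. Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. 46 (1983).
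\bibitem{Gi} W. Gignac, \emph{Measures and dynamics on Noetherian spaces}, J. Geom. Anal. 24 (2014).
\bibitem{H1} W. Hindes, \emph{Dynamical and arithmetic degrees for random iterations of maps on projective space}, arXiv:1904.04709.
\bibitem{H2} W. Hindes, \emph{Dynamical height growth: left, right, and total orbits}, arXiv:2002.09798.
\bibitem{HS} F. Hu and J. Song, \emph{Height growth of rational self-maps}, arXiv:2610.33570.
\bibitem{JL} C. Jiang and Z. Li, \emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies}, Math. Z. 305 (2023).
\bibitem{Ka} S. Kawaguchi, \emph{Canonical heights for random iterations in certain varieties}, Int. Math. Res. Not. (2007).
\bibitem{KS} S. Kawaguchi and J. H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. 713 (2016).
\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
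\bibitem{MT} J. Maher and G. Tiozzo, \emph{Random walks, WPD actions, and the Cremona group}, arXiv:1807.10230.
\bibitem{M1} Y. Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. 142 (2020).
\bibitem{M2} Y. Matsuzawa, \emph{Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem}, J. Reine Angew. Math. (2025).
\bibitem{MW} Y. Matsuzawa and L. Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. (2024); arXiv:2212.05804.
\bibitem{Ur} C. Urech, \emph{Subgroups of elliptic elements of the Cremona group}, J. Reine Angew. Math. 770 (2021); arXiv:1802.08485.
\bibitem{Xie} J. Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.
\end{thebibliography}
\end{document}
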